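\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Convergence of Richelot iterations]{A short proof of convergence of Richelot iterations and of genus 2 Kleinian functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smirnov proved that if the roots of a sextic are paired by three disjoint discs, then its Richelot iterates converge quadratically and their Kleinian functions of weight 2 converge to elementary functions. We give short proofs of both statements. The first follows from a global inequality for the hyperbolic distance between paired roots. The second holds for every approach to a sextic with three double roots, and its proof does not use isogenies.
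\end{abstract}
\maketitle

\section{Introduction}

This note concerns the convergence results behind Smirnov's algorithm \cite{Smirnov} for evaluating the Kleinian functions of a complex genus 2 curve $y^2=f(x)$. The algorithm applies Richelot's construction until the curve is nearly degenerate. The same iteration was used earlier to compute periods, by Bost and Mestre \cite{BostMestre} for real roots and by Chow \cite{Chow} for complex ones.

Let us recall what is proved in \cite{Smirnov}. Each step requires a pairing of the six roots, and Smirnov pairs them by three fixed disjoint discs. (Such discs always exist \cite{SixPoints}.) He shows that the iterates converge quadratically to a polynomial with three double roots \cite[Theorem~3.8]{Smirnov}, and that their Kleinian functions of weight 2 converge to explicit limits \cite[Theorem~4.1]{Smirnov}. The first proof joins a local estimate, by compactness, to three separate arguments, based on the arithmetic-harmonic mean, the complex AGM and Thomae's formula. The second uses the doubling of the period matrix under the isogeny, two-sided bounds for the distances between roots, and an asymptotic evaluation of area integrals. We know of no other proofs of these theorems.

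We prove both theorems in full, using two observations. First, identify one of the discs with the unit disc so that its two roots become $\pm\rho$. Then the two new roots in this disc have modulus at most $\rho^2$. This gives quadratic convergence from the first step on, with no case distinctions. Second, the limit of the Kleinian functions is determined once one knows that an off-diagonal entry of the imaginary part of the period matrix tends to $+\infty$. That entry is an integral whose positive part blows up by Fatou's lemma and whose negative part stays bounded. The second argument is independent of the iteration, so it gives a more general theorem.

Several ingredients are borrowed. The root count in Lemma~\ref{lemContraction} is a case of B\^ocher's theorem on Jacobians of binary forms (see \cite{Bocher,Walsh} and also \cite[Lemma~3.4]{Smirnov}). The treatment of the leading coefficient, the use of an area integral for the period matrix, and the passage from theta series to Kleinian functions through Taylor coefficients follow \cite{Smirnov}. Lemma~\ref{lemPeriods} is a weak form of the known asymptotics of periods near a nodal curve \cite{Fay,Yamada,HuNorton}. We prove all of these directly. Beyond textbook facts, we quote only Proposition~\ref{propBasis}, which describes the Kleinian functions of a single smooth curve.

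Section~\ref{secPrelim} fixes the notation. Section~\ref{secIter} treats the polynomials, and Section~\ref{secLimit} treats the Kleinian functions.

\section{Preliminaries}\label{secPrelim}

\subsection{Kleinian functions of weight 2}
Our notation is that of \cite{Smirnov}. Let $\mathfrak P_k$ be the space of complex polynomials of degree at most $k$. A non-zero $p\in\mathfrak P_k$ has $k$ roots in $\CC\PP(1)$, where $\infty$ is counted $k-\deg p$ times. A polynomial $f=\sum f_jx^j\in\mathfrak P_6$ is \emph{admissible} if its six roots are distinct. In this case $y^2=f(x)$ defines a genus 2 curve $\mathcal X_f$, which carries the vectors of forms
\begin{equation}\label{eqForms}
\begin{pmatrix}1\\x\end{pmatrix}\frac{dx}{y},\qquad
-\begin{pmatrix}f_3x+2f_4x^2+3f_5x^3+4f_6x^4\\ f_5x^2+2f_6x^3\end{pmatrix}\frac{dx}{4y}.
\end{equation}
The first is holomorphic and the second has no residues. Let $w$ and $\eta^f(w)$ be their integrals over the same cycle. The space $\mathfrak S_f$ consists of the entire functions $\phi$ on $\CC^2$ with
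\[
\phi(z+w)=\exp\left[2\eta^f(w)^T(z+w/2)\right]\phi(z)
\]
for all $z$ and all periods $w$.

Choose a symplectic basis of cycles. Let $A$ and $\eta_A$ be the period matrices of the two vectors \eqref{eqForms} along its first two cycles. Let $B$ be the period matrix of the first vector along the last two cycles, and put $\Omega=A^{-1}B$. The set
\[
E=\{(0,0)^T,\ (1,0)^T,\ (0,1)^T,\ (1,-1)^T\}
\]
represents $\ZZ^2/2\ZZ^2$. For $m\in E$ define
\begin{equation}\label{eqTheta}
\Theta_m(\zeta)=\sum_{k\in m+2\ZZ^2}\exp\left[\frac{\pi i}{2}\left(k^T\Omega k-m^T\Omega m\right)+2\pi ik^T\zeta\right].
\end{equation}
Up to constant factors, these series are the standard basis of the theta functions of weight 2 \cite[Proposition~II.1.3]{Mumford}. Therefore \cite[Proposition~3.1 and Theorem~4.1]{Weight2} can be stated as follows.

\begin{proposition}\label{propBasis}
Let $f$ be admissible. The even functions
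\[
\Phi_m^f(z)=\exp\left(z^T\eta_AA^{-1}z\right)\Theta_m(A^{-1}z),\qquad m\in E,
\]
form a basis of $\mathfrak S_f$. The Kleinian functions $S^f$, $S^f_{22}$, $S^f_{12}$, $S^f_{11}$ are the unique elements of $\mathfrak S_f$ whose Taylor polynomials of order $2$ at zero are, respectively,
\begin{equation}\label{eqJets}
z_1^2,\qquad 2z_1z_2,\qquad -z_2^2,\qquad 1.
\end{equation}
\end{proposition}

\subsection{The Richelot construction for a triple of discs}
For $p,q,r\in\mathfrak P_2$ put $[p,q]=p'q-pq'\in\mathfrak P_2$. Let $\Delta(p,q,r)$ be the determinant whose columns are the coefficients of $p,q,r$, with the constant terms on top.

An \emph{open disc} is a M\"obius image of $\{|x|<1\}$. Throughout, $\mathfrak D=(D_1,D_2,D_3)$ is a triple of disjoint open discs in $\CC\PP(1)$. A non-zero $f\in\mathfrak P_6$ is \emph{subordinate} to $\mathfrak D$ if it has two roots in each $D_j$, counted with multiplicity. Write such an $f$ as $p_1p_2p_3$, where $p_j\in\mathfrak P_2$ has its roots in $D_j$, and set
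\[
H_{\mathfrak D}(f)=\frac{[p_2,p_3][p_3,p_1][p_1,p_2]}{4\Delta(p_1,p_2,p_3)}.
\]
We show below that the denominator is non-zero. The expression is homogeneous of degree one in each $p_j$, so it does not depend on the factorization.

A map $S(x)=(ax+b)/(cx+d)$ with $ad-bc=1$ acts on $\mathfrak P_k$ by $p\mapsto(cx+d)^k\,p\circ S$. This action commutes with the bracket, because $[p,q]=q^2(p/q)'$ and $S'=(cx+d)^{-2}$. It preserves $\Delta$, because $SL_2(\CC)$ has no non-trivial characters. Hence the construction is compatible with M\"obius changes of the coordinate. In particular, by sending a boundary point of $D_1$ to $\infty$, we can arrange that all three discs lie in $\CC$.

\section{Convergence of the Richelot iterations}\label{secIter}

Give each $D_j$ its hyperbolic metric of curvature $-1$. Let $f$ be subordinate to $\mathfrak D$, and let $d$ be the distance between its roots in $D_j$. Put
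\[
\rho_j(f)=\tanh(d/4)\in[0,1).
\]
Some M\"obius map of $D_j$ onto the unit disc takes these roots to $\pm\rho_j(f)$: send their hyperbolic midpoint to $0$ and rotate. The following theorem contains \cite[Theorem~3.8]{Smirnov}.

\begin{theorem}\label{thPolynomials}
Let $f$ be subordinate to $\mathfrak D$, and let $\rho=\max_j\rho_j(f)$. The polynomials
\[
f^{(0)}=f,\qquad f^{(n+1)}=H_{\mathfrak D}(f^{(n)})
\]
are well defined and subordinate to $\mathfrak D$, and they are admissible if $f$ is. There is a non-zero $g\in\mathfrak P_6$ with a double root in each $D_j$ such that
\[
f^{(n)}-g=O(\rho^{2^n}).
\]
\end{theorem}

The proof rests on one lemma.

\begin{lemma}\label{lemContraction}
Let $p=x^2-\rho^2$ with $0\le\rho<1$, and let $q\in\mathfrak P_2$ have no roots in $|x|\le1$. Then $[p,q]$ has exactly one root in $|x|<1$, and this root satisfies $|x|\le\rho^2$.
\end{lemma}

\begin{proof}
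For $|x|=1$ we have
\[
\re\frac{x}{x-e}=\frac12+\frac{1-|e|^2}{2|x-e|^2}.
\]
Summing over the finite roots $e$ of $p$ and of $q$, we see that
\[
\frac{x[p,q]}{pq}=\frac{xp'}{p}-\frac{xq'}{q}
\]
has positive real part on the unit circle. By the argument principle, $x[p,q]$ has as many zeros in the unit disc as $pq$, namely two. So $[p,q]$ has exactly one.

If $q=q_0+q_1x+q_2x^2$, then
\[
[p,q]=q_1x^2+2(q_0+\rho^2q_2)x+q_1\rho^2.
\]
If $q_1=0$, the root in the disc is $0$. Otherwise the two roots have product $\rho^2$, and the one outside the disc has modulus at least $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thPolynomials}]
Assume that the discs lie in $\CC$, and write $f=p_1p_2p_3$ as above.

\emph{One step.} For $j\ne k$ the disc $D_k$ does not meet $\overline{D_j}$. Applying Lemma~\ref{lemContraction} in $D_j$ and in $D_k$, we find that $[p_j,p_k]$ has one root in each of them, and hence none in the third disc. In particular $[p_1,p_3]$ is not a multiple of $[p_1,p_2]$, so $p_3\notin\Span\{p_1,p_2\}$. Since $p_1$ and $p_2$ are independent, $\Delta(p_1,p_2,p_3)\neq0$. Thus $H_{\mathfrak D}(f)$ is defined and subordinate to $\mathfrak D$.

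Suppose that $f$ is admissible and $H_{\mathfrak D}(f)$ has a double root $x_0$, say in $D_1$. Then $[p_1,p_2]$ and $[p_1,p_3]$ vanish at $x_0$. So the three vectors $(p_j(x_0),p_j'(x_0))$ are multiples of the first, which is non-zero because $p_1$ has simple roots. This gives $[p_2,p_3](x_0)=0$, which is impossible in $D_1$. Hence admissibility is preserved.

\emph{The roots.} Identify $D_j$ with the unit disc so that the roots of $f^{(n)}$ in it are $\pm r$, where $r=\rho_j(f^{(n)})$. By Lemma~\ref{lemContraction}, the roots of $f^{(n+1)}$ in $D_j$ lie in $|x|\le r^2$. Their distance is at most that between $r^2$ and $-r^2$, so
\begin{equation}\label{eqSquare}
\rho_j(f^{(n+1)})\le\rho_j(f^{(n)})^2,\qquad\text{and hence}\qquad \rho_j(f^{(n)})\le\rho^{2^n}.
\end{equation}
The two old roots and the two new ones all lie in $|x|\le r$, a set of hyperbolic diameter $4\artanh r=O(\rho^{2^n})$. The hyperbolic metric is complete, and $\sum_{k\ge n}\rho^{2^k}=O(\rho^{2^n})$. Therefore both roots converge to a point $t_j\in D_j$, with error $O(\rho^{2^n})$. The same bound holds in the Euclidean metric, which is comparable to the hyperbolic one near $t_j$.

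\emph{The leading coefficient.} Write $f^{(n)}=c_nP_1P_2P_3$, where $P_j=x^2-s_jx+\cdots$ has its roots in $D_j$. The leading coefficient of $[P_j,P_k]$ is $s_j-s_k$, so
\[
\frac{c_{n+1}}{c_n}=\frac{(s_1-s_2)(s_2-s_3)(s_3-s_1)}{4\Delta(P_1,P_2,P_3)}.
\]
At $P_j=(x-t_j)^2$, the numerator and the denominator both equal
\[
8(t_1-t_2)(t_2-t_3)(t_3-t_1)\ne0.
\]
Hence $c_{n+1}/c_n=1+O(\rho^{2^n})$. No $c_n$ vanishes, so $c_n=c+O(\rho^{2^n})$ for some $c\ne0$. The theorem follows with $g=c\prod_j(x-t_j)^2$.
\end{proof}

\section{Limits of the Kleinian functions}\label{secLimit}

Let $f$ be subordinate to $\mathfrak D$, not necessarily admissible. Choose open discs $U_j$ with $\overline{U_j}\subset D_j$ that together contain all the roots and whose boundaries $\gamma_j$ avoid $\infty$. Outside these discs $\sqrt f$ has a single-valued branch. Put $y=\sqrt f$ in \eqref{eqForms} and integrate the two vectors along $\gamma_1,\gamma_2,\gamma_3$. This gives $2\times3$ matrices $\mathfrak W(f)$ and $\mathfrak E(f)$, defined up to a common sign. The integrands have no residues away from the roots. So the matrices do not depend on the $U_j$, and in each of them the columns sum to zero. These are the matrices $\mathfrak W(f;\mathfrak D)$ and $\mathfrak E(f;\mathfrak D)$ of \cite{Smirnov}. Let $A(f)$ and $\eta_A(f)$ consist of their first two columns.

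Now fix a non-zero $g\in\mathfrak P_6$ with a double root $t_j$ in each $D_j$; we allow $t_j=\infty$. For non-zero $w\in\mathfrak P_1$, the rational form $w\,dx/\sqrt g$ has at most simple poles, located at the $t_j$. Its residues at $t_1$ and $t_2$ cannot both vanish, since it would then be holomorphic on the sphere. Thus $A(g)$ is invertible, and there are unique matrices $M$ and $L$ with
\[
\mathfrak E(g)=M\mathfrak W(g),\qquad
L\mathfrak W(g)=\begin{pmatrix}1&0&-1\\0&1&-1\\1&-1&0\end{pmatrix}.
\]
Explicitly, $M=\eta_A(g)A(g)^{-1}$, the rows $l_1,l_2$ of $L$ are the rows of $A(g)^{-1}$, and the third row is $l_3=l_1-l_2$.

\begin{theorem}\label{thFunctions}
Let $f\to g$ through admissible polynomials. Then each of $S^f$, $S^f_{22}$, $S^f_{12}$, $S^f_{11}$ converges, uniformly on compact subsets of $\CC^2$, to the unique function in
\[
V=\exp(z^TMz)\cdot\Span\{1,\ \sin^2(\pi l_1z),\ \sin^2(\pi l_2z),\ \sin^2(\pi l_3z)\}
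\]
that has the corresponding Taylor polynomial \eqref{eqJets}.
\end{theorem}

By Theorem~\ref{thPolynomials}, this applies to the iterates $f^{(n)}$ of any admissible polynomial subordinate to $\mathfrak D$. That case is \cite[Theorem~4.1]{Smirnov}.

For $f$ near $g$ we keep the circles $\gamma_j$ fixed and take the branch $\sqrt f$ close to $\sqrt g$ on them. Then $A(f)$ and $\eta_A(f)$ are holomorphic in $f$ near $g$, being integrals over fixed contours.

If $f$ is admissible, $\mathcal X_f$ consists of two sheets over the complement of the $U_j$, joined by three annuli lying over the $U_j$. Lift the $\gamma_j$ to the sheet $y=\sqrt f$. The cycles $\gamma_1,\gamma_2$ are disjoint and their union does not separate $\mathcal X_f$, so they are the first two cycles of a symplectic basis. Choose any such basis for each $f$, and let $\Omega$ be its period matrix.

For a real vector $k=(k_1,k_2)^T$ put $k_3=-k_1-k_2$. The squares $k_1^2,k_2^2,k_3^2$ form a basis of the quadratic forms in $k$. So there are unique real numbers $\lambda_j=\lambda_j(f)$ with
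\begin{equation}\label{eqSelling}
k^T(\im\Omega)k=\lambda_1k_1^2+\lambda_2k_2^2+\lambda_3k_3^2.
\end{equation}
(In lattice theory they are called the Selling parameters.)

\begin{lemma}\label{lemPeriods}
As $f\to g$ through admissible polynomials, $\lambda_j\to+\infty$ for $j=1,2,3$.
\end{lemma}

\begin{proof}
Let $\omega_k$ be the holomorphic form on $\mathcal X_f$ with period $k_j$ along $\gamma_j$, $j=1,2,3$. By Riemann's bilinear relation \cite[III.2.3]{FarkasKra}, the left side of \eqref{eqSelling} equals $\frac i2\int_{\mathcal X_f}\omega_k\wedge\overline{\omega_k}$. This description does not involve the coordinate $x$ and treats the three cycles symmetrically. So it suffices to consider $\lambda_3$, and we may assume that the discs lie in $\CC$.

Write $\omega_k=(k_1u+k_2v)\,dx/y$ with $u,v\in\mathfrak P_1$. The forms $u\,dx/y$ and $v\,dx/y$ have periods $(1,0,-1)$ and $(0,1,-1)$. Comparing the coefficients of $k_1k_2$ in \eqref{eqSelling} gives
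\begin{equation}\label{eqArea}
\lambda_3=2\int_{\CC}\frac{\re(u\bar v)}{|f|}\,d\mu,
\end{equation}
where $\mu$ is the area measure. The coefficients of $u$ and $v$ are the rows of $A(f)^{-1}$, so $u$ and $v$ converge to some $u_0$ and $v_0$. Both $u_0\,dx/\sqrt g$ and $v_0\,dx/\sqrt g$ have residue $-1/(2\pi i)$ at $t_3$. Hence $u_0(t_3)=v_0(t_3)\ne0$. Take the $U_j$ to be small fixed discs centred at the $t_j$, and split the integral \eqref{eqArea} accordingly. All constants below are uniform for $f$ near $g$.

\emph{Outside the discs} the integrand is $O((1+|x|)^{-4})$, so this part is bounded.

\emph{On $U_1$} write $f=(x-a)(x-b)s(x)^2$, where $a,b\to t_1$ and $s$ is holomorphic on $\overline{U_1}$, with $s$ and $1/s$ bounded. For a suitable sign of $s$, we have on $\gamma_1$
\[
\frac1{\sqrt f}=\frac{1}{(x-a)s(x)}\left(1+\frac{a-b}{x-a}\right)^{-1/2}=\frac{1}{(x-a)s(x)}+O(|a-b|).
\]
Cauchy's formula now gives
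\[
0=\int_{\gamma_1}\frac{v\,dx}{\sqrt f}=2\pi i\,\frac{v(a)}{s(a)}+O(|a-b|).
\]
Therefore $v(x)=O(|a-b|+|x-a|)=O(|x-a|+|x-b|)$. The integrand in \eqref{eqArea} is thus $O(|x-a|^{-1}+|x-b|^{-1})$, and its integral over $U_1$ is bounded. The same argument, with $u$ in place of $v$, applies to $U_2$.

\emph{On $U_3$} we have $\re(u\bar v)\ge\frac12|u_0(t_3)|^2>0$, provided that $U_3$ is small and $f$ is near $g$. Since $g$ has a double root at $t_3$, Fatou's lemma gives
\[
\liminf_{f\to g}\int_{U_3}\frac{d\mu}{|f|}\ge\int_{U_3}\frac{d\mu}{|g|}=+\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thFunctions}]
Let $\lambda=\min_j\lambda_j$. By Lemma~\ref{lemPeriods}, $\lambda\to+\infty$, and we may assume $\lambda\ge1$.

Let $m\in E$ and $k\in m+2\ZZ^2$. For $j=1,2,3$ we have $|m_j|\le1$ and $k_j\equiv m_j\pmod 2$, so $k_j^2\ge m_j^2$. Both triples sum to zero and at least one $m_j$ vanishes, so equality for all $j$ forces $k=\pm m$. Hence for $k\neq\pm m$ the integer $N(k)=\sum_j(k_j^2-m_j^2)$ is at least $1$, and \eqref{eqSelling} gives
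\[
k^T(\im\Omega)k-m^T(\im\Omega)m\ge\lambda N(k)\ge\lambda+N(k)-1.
\]
Since $N(k)$ grows quadratically in $k$, the terms of \eqref{eqTheta} with $k\ne\pm m$ add up to $O(e^{-\pi\lambda/2})$, uniformly on compact sets. That is,
\begin{equation}\label{eqThetaLimit}
\begin{aligned}
\Theta_0(\zeta)&=1+O(e^{-\pi\lambda/2}),\\
\Theta_m(\zeta)&=2-4\sin^2(\pi m^T\zeta)+O(e^{-\pi\lambda/2})\qquad(m\ne0).
\end{aligned}
\end{equation}
We also have $A(f)\to A(g)$ and $\eta_A(f)\to\eta_A(g)$, and the rows $m^TA(g)^{-1}$ with $m\ne0$ are $l_1,l_2,l_3$. So the basis $(\Phi_m^f)$ of Proposition~\ref{propBasis} converges, uniformly on compact sets, to a family $(\Phi_m^g)$ that spans $V$.

Let $J_f$ and $J_g$ be the $4\times4$ matrices whose columns are the Taylor coefficients of these two families at $1,z_1^2,z_1z_2,z_2^2$. Then $J_f\to J_g$. The matrix $J_g$ is invertible. Indeed, the polynomials
\[
1,\qquad(l_1z)^2,\qquad(l_2z)^2,\qquad(l_1z-l_2z)^2
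\]
are linearly independent, and multiplication by $\exp(z^TMz)$ acts invertibly on Taylor polynomials.

Let $\tau$ be the coefficient vector of one of the polynomials \eqref{eqJets}. The corresponding Kleinian function has coordinates $J_f^{-1}\tau$ in the basis $(\Phi_m^f)$. These converge to $J_g^{-1}\tau$, which proves the theorem.
\end{proof}

\begin{remark}
Along the iterates $f^{(n)}$ the Kleinian functions even converge quadratically. To see this, let $a,b$ be the roots in $U_3$. On the part of $U_3$ where $|x-a|\ge|a-b|$ we have $|f|=O(|x-a|^2)$. Integrating over this part, instead of using Fatou's lemma, gives $\lambda_3\ge-c\ln|a-b|-C$ with $c>0$. The same holds for $\lambda_1$ and $\lambda_2$. By \eqref{eqSquare}, $\lambda\ge c'2^n-C'$ with $c'>0$, so the errors in \eqref{eqThetaLimit} are $O(e^{-c''2^n})$ with $c''>0$. The matrices $A(f^{(n)})$ and $\eta_A(f^{(n)})$ converge with error $O(\rho^{2^n})$ by Theorem~\ref{thPolynomials}. Hence the functions $\Phi_m^{f^{(n)}}$, the matrices $J_{f^{(n)}}^{-1}$ and the four Kleinian functions all converge with error $O(e^{-\kappa2^n})$ for some $\kappa>0$, uniformly on compact sets.
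\end{remark}

\end{document}
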